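\documentclass[oneside,reqno,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{The domain wall of a Rabi coupled Bose-Einstein condensate by shooting between two conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aftalion and Sourdis used geometric singular perturbation theory to describe the
domain wall of a Rabi coupled two-component Bose-Einstein condensate in the limits
of strong and weak segregation. We give a short elementary proof of both of their
theorems, with sharper error terms. A one-parameter shooting argument yields an
orbit trapped between two explicit conics. Along it, conservation of the
Hamiltonian is a scalar first order equation, which agrees with the limit problem
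up to a small change of time.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem}
When two hyperfine states of a Bose-Einstein condensate repel each other strongly
enough, they separate. A Rabi coupling converts each state into the other, so that
the separation is only partial; see \cite{am,dror} for the physical background.
Across a flat interface, the two wave functions are positive solutions of
\begin{equation}\label{sys}
\left\{\begin{aligned}
u''&=u^3-u+\Lambda v^2u-\omega v,\\
v''&=v^3-v+\Lambda u^2v-\omega u,
\end{aligned}\right.
\end{equation}
such that
\begin{equation}\label{bc}
(u,v)\to(\bar u,\bar v)\ \text{ as }x\to-\infty,\qquad
(u,v)\to(\bar v,\bar u)\ \text{ as }x\to+\infty .
\end{equation}
Here $\Lambda>1$ is the intercomponent coupling and $\omega>0$ is the Rabi
frequency. Throughout the paper we write
\[
\alpha=\Lambda-1,\qquad c=\frac{\omega}{\Lambda-1},\qquad
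\gamma=2c,\qquad \beta=\sqrt{1-\gamma^2},
\]
and we assume that $0<c<1/2$. The end states are the equilibria at which the
circle $u^2+v^2=1$ meets the hyperbola $uv=c$, that is,
\[
\bar u=\sqrt{\frac{1-\beta}{2}},\qquad \bar v=\sqrt{\frac{1+\beta}{2}} .
\]

Aftalion and Sourdis \cite{as} constructed solutions of \eqref{sys}--\eqref{bc}
as $\Lambda\to\infty$ and as $\Lambda\to1^+$, with $c$ tending to a limit in
$(0,1/2)$, and determined their asymptotic behaviour. In each regime they put
\eqref{sys} in slow-fast form, apply Fenichel's theorem \cite{fen}, and match a
stable with an unstable manifold by the implicit function theorem. The limit
$\Lambda\to1^+$ for $\omega=0$ had been treated by similar means in \cite{sou}.
For fixed parameters, Aftalion, Farina and Nguyen \cite{afn} later proved that a
positive solution of \eqref{sys}--\eqref{bc} exists, is monotone, and is unique up
to translations. Their starting point is the pair of bounds $u^2+v^2\le1$,
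$uv\ge c$. Existence and monotonicity for a wider class of fixed potentials are
obtained in \cite{wz}.

Our purpose is to prove the two theorems of \cite{as} from scratch. Apart from
calculus, we only use existence, uniqueness and continuous dependence for the
initial value problem.

\subsection{Main results}
We fix $c_0\in(0,1/2)$ and set $\gamma_0=2c_0$, $\beta_0=\sqrt{1-4c_0^2}$. The main
theorem concerns strong segregation. Let $u_0$ be the solution of
\begin{equation}\label{lim1}
u_0'=\frac{u_0^2-u_0^4-c_0^2}{\sqrt2\,\sqrt{u_0^4+c_0^2}},\qquad u_0(0)=\sqrt{c_0}.
\end{equation}

\begin{thm}\label{T1}
There are $\delta_0,C>0$, depending only on $c_0$, with the following property. If
\[
\delta:=\frac1{\Lambda-1}+|c-c_0|\le\delta_0,
\]
then \eqref{sys}--\eqref{bc} has a positive solution such that $u(-x)\equiv v(x)$,
$u'>0$ and, for all $x\in\R$,
\begin{align}
|u-u_0|&\le C\delta,\label{T1a}\\
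|u-\bar u|\,|u-\bar v|+|u'|&\le Ce^{-(\sqrt2\beta_0-C\delta)|x|},\label{T1b}\\
0<uv-\frac{\omega}{\Lambda-1}&\le\frac C\Lambda\,e^{-(\sqrt2\beta_0-C\delta)|x|}.\label{T1c}
\end{align}
\end{thm}

For weak segregation, define the angle $\varphi\in(0,\pi)$ by
$\tan(\varphi/2)=v/u$, and let $\varphi_0$ be the solution of
\begin{equation}\label{lim2}
\varphi_0'=2c_0-\sin\varphi_0,\qquad \varphi_0(0)=\frac\pi2 .
\end{equation}
It decreases between two consecutive zeros of the right-hand side, and
$\varphi_0(y)+\varphi_0(-y)\equiv\pi$ by uniqueness.

\begin{thm}\label{T2}
There are $\delta_0,C>0$, depending only on $c_0$, with the following property. If
\[
\delta:=(\Lambda-1)+|c-c_0|\le\delta_0,
\]
then \eqref{sys}--\eqref{bc} has a positive solution such that $u(-x)\equiv v(x)$,
$\varphi'<0$ and, with $y=x\sqrt{\Lambda-1}$,
\begin{align}
|\varphi(x)-\varphi_0(y)|&\le C\delta, && x\in\R,\label{T2a}\\
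0<1-u^2(x)-v^2(x)&\le C(\Lambda-1)e^{-(\beta_0-C\delta)|y|}, && x\in\R,\label{T2b}\\
|u(x)-\bar u|+|v(x)-\bar v|&\le Ce^{-(\beta_0-C\delta)|y|}, && x\le0.\label{T2c}
\end{align}
\end{thm}

\begin{rem}
The hypothesis in \cite{as} is $c=c_0+\tilde\omega(\varepsilon)$, where
$\tilde\omega\in C^2[0,\infty)$, $\tilde\omega(0)=0$, and $\varepsilon$ is
$(\Lambda-1)^{-1/2}$ in the first regime and $(\Lambda-1)^{1/2}$ in the second. It
gives $\delta=O(\varepsilon)$, so Theorems \ref{T1} and \ref{T2} contain Theorems
1.1 and 1.2 of \cite{as}. When $c-c_0=O(\varepsilon^2)$ the errors improve to
$O(\varepsilon^2)$. For instance, if $\omega=c_0\Lambda$, then
$u-u_0=O(\Lambda^{-1})$ rather than $O(\Lambda^{-1/2})$.
\end{rem}

\subsection{Method of proof}
Both theorems come from one inequality. For every $\Lambda>1$ we find a symmetric
solution of \eqref{sys}, with zero Hamiltonian, along which
\begin{equation}\label{pinch}
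2c\;<\;\frac{(\Lambda-1)\,uv-\omega}{1-u^2-v^2}\;<\;\frac1{2c}.
\end{equation}
These inequalities describe a region bounded by two conics through the end states.
A zero energy orbit that reaches either conic away from the end states must leave
the region. Hence, among the orbits shot orthogonally from the diagonal, one never
reaches the boundary. By \eqref{pinch}, this orbit is close to the hyperbola when
$\Lambda$ is large and close to the circle when $\Lambda$ is near $1$. A Riccati
inequality shows that its transverse velocity is small too. The energy identity
then becomes the limit equation multiplied by a factor $1+O(\delta)$. The limits
at infinity, the monotonicity and all the estimates are read off from this.

The shooting argument is an instance of Wa\.zewski's principle \cite{waz}, and the
Riccati inequality is classical. The unknown $uv-c$, the use of polar coordinates,
and the formal derivation of \eqref{lim1} and \eqref{lim2} from the Hamiltonian are
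taken from \cite{as} (see also \cite{sou} for polar coordinates). Our region lies
inside the one given by the bounds of \cite{afn}. The ingredient that we have not
found in earlier work is \eqref{pinch}, whose constants do not depend on $\Lambda$.
No result of these papers is used in the proofs.

\subsection{Open questions}
The uniqueness question raised in \cite{as} was answered in \cite{afn}, and it
follows that our solutions are those of \cite{as}. Although the trapped orbit
exists for all $\Lambda>1$, we prove that it satisfies \eqref{bc} only in the two
regimes above. It is natural to ask whether the domain wall obeys \eqref{pinch}
for all intermediate $\Lambda$. Our constants degenerate as $c_0\to0$ or
$c_0\to1/2$, and we do not treat these limits.

\subsection{Outline of the paper}
Section \ref{S2} contains the construction of the trapped orbit and a lemma on
scalar equations. Theorem \ref{T1} is proved in Section \ref{S3}, and Theorem
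\ref{T2} in Section \ref{S4}.

\section{A trapped orbit}\label{S2}

\subsection{The energy identity}
We set
\[
\rho=u^2+v^2,\qquad \sigma=1-\rho,\qquad h=uv-c,\qquad
n=2uv=\gamma+2h,\qquad m=u^2-v^2,
\]
so that $\rho^2=m^2+n^2$. System \eqref{sys} reads
\[
u''=-\sigma u+\alpha hv,\qquad v''=-\sigma v+\alpha hu .
\]
It conserves the Hamiltonian
$\frac12(u'^2+v'^2)-\frac14\sigma^2-\frac\alpha2h^2$. We only consider solutions
for which it vanishes:
\begin{equation}\label{en}
E:=u'^2+v'^2=\frac{\sigma^2}2+\alpha h^2 .
\end{equation}
Differentiating $h$ and $\sigma$ twice gives
\begin{equation}\label{second}
h''=2u'v'-n\sigma+\alpha\rho h,\qquad
\sigma''=-2E+2\rho\sigma-2\alpha nh .
\end{equation}

\subsection{The two conics}
Let
\[
G_1=\alpha h-\gamma\sigma,\qquad G_2=\frac\sigma\gamma-\alpha h,\qquad
D=\{u,v>0,\ G_1>0,\ G_2>0\}.
\]
Since $G_1+G_2=(\gamma^{-1}-\gamma)\sigma$, we have $\sigma\ge0$ and $h\ge0$ on
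$\overline D$. Thus $\overline D$ is a compact subset of the open quadrant. The
function $\sigma$ vanishes on $\overline D$ exactly where $G_1=G_2=0$, that is, at
the two end states.

\begin{lem}\label{Lexit}
Let $(u,v)$ satisfy \eqref{sys} and \eqref{en}, and let $i\in\{1,2\}$. At a point
where $u,v,\sigma>0$ and $G_i=G_i'=0$, we have $G_i''<0$.
\end{lem}

\begin{proof}
At this point $\alpha h=\lambda\sigma$, where $\lambda=\gamma$ if $i=1$ and
$\lambda=1/\gamma$ if $i=2$. Hence $h>0$, $\gamma<n\le\rho<1$ and
$E=\sigma(\sigma/2+\lambda h)$. By \eqref{second},
\begin{equation}\label{Q}
(\alpha h-\lambda\sigma)''
=2\alpha u'v'+2\lambda E+\alpha\sigma(\lambda\rho-n)+2\lambda\sigma(\lambda n-\rho).
\end{equation}

Let $i=1$. The relation $G_1'=(\alpha v+2\gamma u)u'+(\alpha u+2\gamma v)v'=0$
forces $u'v'\le0$. Since $2\gamma E=\sigma(\alpha h+2\gamma^2h)$, we get
\[
G_1''/\sigma\le\alpha(h+\gamma\rho-n)+2\gamma(\gamma h+\gamma n-\rho).
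\]
Both parentheses are smaller than $h+\gamma-n=-h<0$.

Let $i=2$. Now $\lambda\rho\ge\lambda n=1+2\lambda h>\rho$, so the second and
fourth terms on the right of \eqref{Q} are positive. Using $2u'v'\ge-E$ and
$n\le1-\sigma$, we get
\[
-G_2''/\sigma>\alpha\Big(\lambda\rho-n-\frac\sigma2-\lambda h\Big)
>\alpha\Big(1-n-\frac\sigma2\Big)>0.\qedhere
\]
\end{proof}

\subsection{The shooting argument}

\begin{pro}\label{P}
For every $\Lambda>1$ and $c\in(0,1/2)$, there is a positive solution of
\eqref{sys} on $\R$ which satisfies \eqref{en}, $u(-x)\equiv v(x)$, $u'(0)>0$ and
\begin{equation}\label{trap}
0<\gamma\sigma<\alpha h<\frac\sigma\gamma,\qquad
|\sigma'|\le\sqrt2\,\sigma,\qquad |h'|\le\sqrt{\frac\alpha c}\;h
\qquad\text{on }\R.
\end{equation}
In particular, $\gamma<n\le\rho<1$ and $c<u,v<1$.
\end{pro}

\begin{proof}
On the diagonal $u=v=a$, the ratio $\alpha h/\sigma$ increases from $0$ to $\infty$
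as $a$ runs through $(\sqrt c,1/\sqrt2)$. It takes the values $\gamma$ and
$1/\gamma$ at some $a_1<a_2$. For $a\in[a_1,a_2]$, we solve \eqref{sys} with
\[
u(0)=v(0)=a,\qquad u'(0)=-v'(0)=\Big(\frac{\sigma^2}4+\frac{\alpha h^2}2\Big)^{1/2}>0,
\]
where $\sigma$ and $h$ are evaluated at $(a,a)$. Then \eqref{en} holds and
$G_1'(0)=G_2'(0)=0$. For $\{i,j\}=\{1,2\}$, let $A_i$ be the set of those $a$ for
which, for some $X>0$, the solution exists on $[0,X]$, $G_j>0$ on $[0,X]$, and
$G_i(X)<0$. The sets $A_1,A_2$ are disjoint, and they are relatively open in
$[a_1,a_2]$ by continuous dependence.

Suppose that the solution does not stay in $D$ for all $x\ge0$. It cannot blow up
while in $D$, by \eqref{en}, so there is a first $x_0\ge0$ at which it lies on
$\partial D$. We have $\sigma(x_0)>0$, for otherwise, by \eqref{en}, the solution
would be at rest at an equilibrium, and hence constant. So exactly one $G_i$
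vanishes at $x_0$, and $G_i'(x_0)\le0$. By Lemma \ref{Lexit}, $G_i<0$ just after
$x_0$, and therefore $a\in A_i$. In particular, taking $x_0=0$, we have
$a_1\in A_1$ and $a_2\in A_2$.

As $[a_1,a_2]$ is connected, some $a$ belongs to neither set. The corresponding
solution stays in $D$ for all $x\ge0$. The pair $(v(-x),u(-x))$ solves the same
initial value problem, so the solution is symmetric and lies in $D$ for all
$x\in\R$. This proves the first chain of inequalities in \eqref{trap}.

Since $\sigma<1$ and $h<1/2$, we have
$E\le\frac12(\sigma+\alpha h)\le\alpha h/\gamma$. Thus \eqref{second} gives
\[
\sigma''\le2\sigma,\qquad h''\le E+\alpha h\le\frac\alpha c\,h .
\]
It remains to recall that if $f>0$ and $f''\le k^2f$ on $\R$, with $k>0$, then
$|f'|\le kf$. Indeed, $w=f'/f$ satisfies $w'\le k^2-w^2$. If $w<-k$ at some point,
then $w$ would reach $-\infty$ in finite time. Hence $w\ge-k$, and the same
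argument for $f(-x)$ gives $w\le k$.
\end{proof}

\subsection{A change of time}

\begin{lem}\label{Ltime}
Let $g\in C^1[-1,1]$ be even and positive, let $\mu=2g(1)$, and let $s_0$ solve
$s_0'=(1-s_0^2)g(s_0)$, $s_0(0)=0$. Suppose that $s\in C^1(\R;(-1,1))$ satisfies
\[
s'=\theta(x)\,(1-s^2)\,g(s),\qquad s(0)=0,\qquad |\theta-1|\le\eta\le\tfrac12 .
\]
Then $s(\pm\infty)=\pm1$ and, with $C$ depending only on $g$,
\[
1-s^2\le Ce^{-\mu(1-\eta)|x|},\qquad |s-s_0|\le C\eta\qquad\text{on }\R .
\]
\end{lem}

\begin{proof}
Since $1/g(z)=2/\mu+O(1-z^2)$, we have
\[
T(s):=\int_0^s\frac{dz}{(1-z^2)g(z)}=\frac2\mu\tanh^{-1}s+O(1).
\]
The inverse of $T$ is $s_0$. Hence $s_0(t)=\tanh(\mu t/2+O(1))$, and both $1-s_0^2$
and $s_0'$ are $O(e^{-\mu|t|})$. Now $T(s(x))'=\theta(x)$, so $s(x)=s_0(t(x))$ with
$|t(x)-x|\le\eta|x|$. This gives the limits and the first bound. By the mean value
theorem, $|s(x)-s_0(x)|\le C\eta|x|e^{-\mu|x|/2}$, which gives the second.
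\end{proof}

From now on, $(u,v)$ is the solution of Proposition \ref{P}. All $O(\cdot)$ terms
are uniform in $x\in\R$, with constants depending only on $c_0$, and $\delta_0$ is
small in terms of $c_0$. Note that $\gamma=\gamma_0+O(\delta)$ and
$\beta=\beta_0+O(\delta)$.

\section{The strong separation limit}\label{S3}
In this section $\delta=\alpha^{-1}+|c-c_0|$. By \eqref{trap},
\begin{equation}\label{small1}
h=O(\sigma/\alpha),\qquad h'=O(\sigma/\sqrt\alpha).
\end{equation}

\subsection{The reduced equation}
We have $m'^2+4h'^2=4(uu'-vv')^2+4(u'v+uv')^2=4\rho E$. Therefore, by \eqref{en}
and \eqref{small1}, $m'^2=2\rho\sigma^2(1+O(\delta))$. In particular $m'$ never
vanishes. Since $m'(0)>0$, it follows that
\begin{equation}\label{mprime}
m'=(1+O(\delta))\sqrt{2\rho}\;\sigma .
\end{equation}
Let $s=m/\beta$, so that $s(0)=0$. From $\rho^2=m^2+n^2$ and \eqref{small1},
\begin{equation}\label{gap}
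\beta^2(1-s^2)=(1+\rho)\sigma+2(n+\gamma)h=(1+O(\delta))(1+\rho)\sigma .
\end{equation}
Hence $|s|<1$. Moreover, as $n=\gamma_0+O(\delta)$,
\begin{equation}\label{rho}
\rho=\sqrt{\beta^2s^2+n^2}=r(s)+O(\delta),\qquad
r(s):=\sqrt{\beta_0^2s^2+\gamma_0^2}.
\end{equation}
Combining \eqref{mprime}--\eqref{rho}, we obtain
\[
s'=(1+O(\delta))(1-s^2)g(s),\qquad g(s):=\beta_0\frac{\sqrt{2r(s)}}{1+r(s)} .
\]
Since $r(1)=1$, Lemma \ref{Ltime} applies with $\mu=\sqrt2\beta_0$ and
$\eta=O(\delta)$. Together with \eqref{gap}, it gives
\begin{equation}\label{out1}
s(\pm\infty)=\pm1,\qquad s=s_0+O(\delta),\qquad
\sigma\le1-s^2\le Ce^{-(\sqrt2\beta_0-C\delta)|x|}.
\end{equation}

\subsection{The limit profile}
Let $m_0=\beta_0s_0$, $r_0=r(s_0)$ and $U=\sqrt{(r_0+m_0)/2}$. We check that
$U=u_0$. Since $r_0^2-m_0^2=4c_0^2$, we have $r_0=U^2+c_0^2/U^2$ and
$m_0=U^2-c_0^2/U^2$, so $m_0'=2r_0U'/U$. Since $\beta_0^2(1-s_0^2)=1-r_0^2$, the
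equation for $s_0$ reads $m_0'=\sqrt{2r_0}\,(1-r_0)$. Thus
\[
U'=\frac{U(1-r_0)}{\sqrt{2r_0}}=\frac{U^2-U^4-c_0^2}{\sqrt2\,\sqrt{U^4+c_0^2}},
\qquad U(0)=\sqrt{c_0},
\]
which is \eqref{lim1}.

\subsection{Proof of Theorem \ref{T1}}
Positivity and symmetry are part of Proposition \ref{P}. We have
$2u^2=\rho+\beta s$ and $2v^2=\rho-\beta s$, so \eqref{out1} gives \eqref{bc}. By
\eqref{rho} and \eqref{out1}, we also have $u^2=U^2+O(\delta)$. As $u>c$, this
proves \eqref{T1a}. Next, by \eqref{small1} and \eqref{mprime},
\[
\rho u'=\frac u2\,m'+vh'=\Big(u\sqrt{\rho/2}+O(\sqrt\delta)\Big)\sigma>0 .
\]
Finally, $h=O(\sigma/\Lambda)$, $|u'|\le\sqrt E=O(\sigma)$, and
\[
(u^2-\bar u^2)(\bar v^2-u^2)=u^2-u^4-c^2=u^2\sigma+h(h+\gamma)=O(\sigma).
\]
So \eqref{T1b} and \eqref{T1c} follow from the bound on $\sigma$ in \eqref{out1}.
\qed

\section{The weak separation limit}\label{S4}
In this section $\delta=\alpha+|c-c_0|$. By \eqref{trap},
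\begin{equation}\label{small2}
\sigma=O(\alpha h),\qquad \sigma'=O(\alpha h),\qquad \rho=1+O(\alpha).
\end{equation}

\subsection{The reduced equation}
In polar coordinates, $m=\rho\cos\varphi$, $n=\rho\sin\varphi$ and
$\sigma'^2+\rho^2\varphi'^2=4\rho E$. Therefore, by \eqref{en} and \eqref{small2},
$\varphi'^2=4\alpha h^2(1+O(\delta))$. In particular $\varphi'$ never vanishes, and
$\varphi'(0)<0$. Since
\begin{equation}\label{sin}
\sin\varphi-\gamma=\frac{2h+\gamma\sigma}{\rho}=2h\,(1+O(\delta))>0,
\end{equation}
it follows that
\[
\varphi'=-(1+O(\delta))\sqrt\alpha\,(\sin\varphi-\gamma)<0 .
\]
We now let $s=\beta^{-1}\cos\varphi$, regarded as a function of $y=\sqrt\alpha\,x$.
Then $s(0)=0$ and $\beta^2(1-s^2)=\sin^2\varphi-\gamma^2>0$. Moreover,
$\sin\varphi=r(s)+O(\delta)$, where now $r(s):=\sqrt{1-\beta_0^2s^2}$. Hence
\[
\frac{ds}{dy}=(1+O(\delta))(1-s^2)g(s),\qquad
g(s):=\beta_0\frac{r(s)}{r(s)+\gamma_0}.
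\]
The same computation for \eqref{lim2}, which has no error terms, shows that
$s_0=\beta_0^{-1}\cos\varphi_0$. Since $r(1)=\gamma_0$, Lemma \ref{Ltime} applies
with $\mu=\beta_0$ and gives
\begin{equation}\label{out2}
s(\pm\infty)=\pm1,\qquad s=s_0+O(\delta),\qquad
1-s^2\le Ce^{-(\beta_0-C\delta)|y|}.
\end{equation}

\subsection{Proof of Theorem \ref{T2}}
Positivity, symmetry and $\varphi'<0$ have been shown. We have
$\varphi=\arccos(\beta s)$ and $\varphi_0=\arccos(\beta_0s_0)$, and both arguments
stay away from $\pm1$. So \eqref{out2} implies \eqref{T2a}. By \eqref{sin},
$h=O(1-s^2)$, and hence $\sigma=O(\alpha)(1-s^2)$, which is \eqref{T2b}. Finally,
\[
2u^2=(1-\sigma)(1+\beta s),\qquad 2v^2=(1-\sigma)(1-\beta s),
\]
and this gives \eqref{bc}. For $x\le0$ we have $s\le0$, so $1+s\le1-s^2$. The same
two formulas then show that $u^2-\bar u^2$ and $v^2-\bar v^2$ are $O(1-s^2)$. As
$u,v>c$, this proves \eqref{T2c}. \qed

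\begin{thebibliography}{9}

\bibitem{afn} A.~Aftalion, A.~Farina and L.~Nguyen,
Moving planes for domain walls in a coupled system,
\emph{Comm. Partial Differential Equations} 46 (2021), 1410--1439.

\bibitem{am} A.~Aftalion and P.~Mason,
Rabi-coupled two-component Bose-Einstein condensates: classification of the ground
states, defects, and energy estimates,
\emph{Phys. Rev. A} 94 (2016), 023616.

\bibitem{as} A.~Aftalion and C.~Sourdis,
Phase transition in a Rabi coupled two-component Bose-Einstein condensate,
\emph{Nonlinear Anal.} 184 (2019), 381--397.

\bibitem{dror} N.~Dror, B.~A.~Malomed and J.~Zeng,
Domain walls and vortices in linearly coupled systems,
\emph{Phys. Rev. E} 84 (2011), 046602.

\bibitem{fen} N.~Fenichel,
Geometric singular perturbation theory for ordinary differential equations,
\emph{J. Differential Equations} 31 (1979), 53--98.

\bibitem{sou} C.~Sourdis,
Weak separation limit of a two-component Bose-Einstein condensate,
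\emph{Electron. J. Differential Equations} 2018, No.~40, 1--12.

\bibitem{waz} T.~Wa\.zewski,
Sur un principe topologique de l'examen de l'allure asymptotique des int\'egrales
des \'equations diff\'erentielles ordinaires,
\emph{Ann. Soc. Polon. Math.} 20 (1947), 279--313.

\bibitem{wz} L.~Wu and C.~Zhang,
Curvature estimate for the heteroclinical solution to a Bose-Einstein condensation
system, arXiv:2608.09760 (2026).

\end{thebibliography}
\end{document}
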